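\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\w}{\omega}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IP}{\mathbb P}
\newcommand{\IS}{\mathbb S}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Base-base paracompact spaces]{Base-base paracompactness, the Sorgenfrey
irrationals, and the Menger property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 54D20. Secondary: 54D70, 54F05, 54B10.}
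\keywords{Base-base paracompact space, totally paracompact space, Menger space,
Sorgenfrey line, $D$-space.}

\begin{document}

\begin{abstract}
We prove in ZFC that the irrationals with the Sorgenfrey topology form a
base-base paracompact space, and so does every analytic and every Bernstein
subspace of the Sorgenfrey line. This settles a problem of Popvassilev. We also
show that the product of a separable metrizable space $X$ and a non-metrizable
Cantor cube is base-base paracompact exactly when $X$ is Menger. Hence Porter's
question whether paracompact spaces are base-base paracompact has a negative
answer even for \v{C}ech-complete Lindel\"of groups.
\end{abstract}

\maketitle

\section{Introduction}

A topological space is \emph{totally paracompact} if each of its bases contains
a locally finite cover. It is \emph{base-base paracompact} if it has a base $\B$
such that each base $\B'\subset\B$ contains a locally finite cover. The first
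property is very restrictive: it fails for the Baire space $\w^\w$, see
\cite{Lel69}, and for the Sorgenfrey line $\IS$ \cite{OFa83}. The second one is
due to Porter \cite{Por00,Por03}. He showed that it holds for all metrizable
spaces and implies being a $D$-space, and he asked whether it holds for all
paracompact spaces.

Popvassilev \cite{Pop04} proved that the $F_\sigma$-subspaces of $\IS$ have a
property stronger than base-base paracompactness, and that no other subspace of
$\IS$ has this stronger property. In \cite{Pop12} he proposed two of the
remaining subspaces, the irrationals and a Bernstein set, as possible
counterexamples to Porter's question, and left both cases open. Our first
theorem decides them in ZFC. Here the words ``analytic'' and ``Bernstein'' refer
to the Euclidean topology.

\begin{theorem}\label{main}
All analytic subspaces and all Bernstein subspaces of the Sorgenfrey line are
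base-base paracompact. In particular, so is the subspace of irrational numbers.
\end{theorem}

If $\dd=\cc$, then our proof applies to every subspace of $\IS$, see
Corollary~\ref{all}.

Tsaban \cite{Tsa26} has recently constructed regular Lindel\"of spaces which are
not $D$-spaces. By Porter's result they are not base-base paracompact, and so
they answer his question in the negative. This has no bearing on subspaces of
$\IS$, all of which are $D$-spaces \cite{DouLut97}. Our second theorem shows that
there are counterexamples among very familiar $D$-spaces.

\begin{theorem}\label{product}
Let $X$ be a separable metrizable space and $\kappa$ an uncountable cardinal.
Then $X\times 2^\kappa$ is base-base paracompact if and only if $X$ has the
Menger property.
\end{theorem}

The base used for Theorem~\ref{main} consists of traces of intervals $[x,r)$.
We regard these intervals as points $\la x,r\ra$ of the plane. A base may
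contain $2^{\cc}$ smaller bases, which is too many for a diagonalization, but
these have at most $\cc$ different closures in the plane. We choose the right
endpoints by diagonalizing against the closures. As a result, each smaller base
can approximate all short intervals starting at $x$, unless $x$ belongs to an
exceptional set with the Menger property. The approximations give locally
finite covers of countably many closed pieces, and the Menger game allows us to
combine these with a cover of the exceptional set.

\section{The Menger property and locally finite covers}

A space $M$ has the \emph{Menger property} if, whenever $\U_n$, $n\in\w$, are
open covers of $M$, one can select finite families $\F_n\subset\U_n$ so that
$\bigcup_{n\in\w}\F_n$ covers $M$. In the $n$th inning of the \emph{Menger game}
on $M$, player ONE presents an open cover $\U_n$ of $M$ and player TWO answers
with a finite $\F_n\subset\U_n$. Player TWO wins if $\bigcup_{n\in\w}\F_n$
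covers $M$. As usual, $\cc=2^{\aleph_0}$ and $\dd$ is the least size of a
dominating subset of $\w^\w$.

We collect the known results that we need. The first two items are standard.
The third one is a theorem of Hurewicz \cite{Hur25}, see also
\cite[Theorem~13]{Sch96}, and the last one is due to Curtis \cite{Cur73}.

\begin{proposition}\label{known}
\begin{itemize}
\item[$(i)$] Continuous images of Menger spaces are Menger, and so are products
of Menger spaces with compact ones.
\item[$(ii)$] Every Lindel\"of space of size less than $\dd$ is Menger.
\item[$(iii)$] If $M$ is Menger, then ONE has no winning strategy in the Menger
game on $M$.
\item[$(iv)$] Every regular Menger space is totally paracompact.
\end{itemize}
\end{proposition}

Let $\C$ be a base of a space $X$ consisting of clopen sets. We call a set
$A\subset X$ \emph{$\C$-tame} if for every union $W$ of a finite (possibly
empty) subfamily of $\C$ there is a countable family $\V\subset\C$, locally
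finite in $X$, such that
$$A\setminus W\subset\bigcup\V\subset X\setminus W.$$
The next argument extends the game-theoretic approach to
Proposition~\ref{known}$(iv)$, for which see \cite{GBS25}.

\begin{lemma}\label{sum}
Let $\C$ be a base of $X$ consisting of clopen sets. Suppose that
$X=M\cup\bigcup_{k\in\w}A_k$, where $M$ is Menger and each $A_k$ is $\C$-tame.
Then $\C$ contains a locally finite cover of $X$.
\end{lemma}
\begin{proof}
We describe a strategy for ONE in the Menger game on $M$, using covers by open
subsets of $X$. On the side, ONE builds an increasing sequence
$\la W_k:k\in\w\ra$ of finite unions of members of $\C$, starting with
$W_0=\emptyset$.

In inning $k$, ONE fixes a countable locally finite $\V_k\subset\C$ with
$A_k\setminus W_k\subset\bigcup\V_k\subset X\setminus W_k$, enumerates it, and
plays
$$\{W_k\}\cup\{C\in\C:C\cap W_k=\emptyset\}.$$
This is an open cover because $W_k$ is clopen. Let $\F_k$ be the answer of TWO
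with $W_k$ removed. The set $W_{k+1}$ is the union of $W_k$, the members of
$\F_k$, and the first $k+1$ members of each of $\V_0,\ldots,\V_k$ (all of the
members, if there are fewer).

By Proposition~\ref{known}$(iii)$, TWO wins some play against this strategy. For
such a play put $\V=\bigcup_{k\in\w}(\V_k\cup\F_k)$. By the construction,
$\bigcup\V=\bigcup_{k\in\w}W_k$. This set includes $M$ because TWO wins, and it
includes each $A_k$ by the choice of $\V_k$. So it equals $X$. Finally, the open
set $W_k$ meets no member of $\V_l\cup\F_l$ for $l\geq k$, and the family
$\bigcup_{l<k}(\V_l\cup\F_l)$ is locally finite. Hence $\V$ is locally finite.
\end{proof}

Lelek \cite{Lel69} proved that totally paracompact separable metrizable spaces
are Menger. We need a form of this fact for clopen bases, and we include the
known argument based on a countable dense set, cf.~\cite{GBS25}.

\begin{lemma}\label{bad}
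Every zero-dimensional separable metrizable space $Y$ without the Menger
property has a base of clopen sets which contains no point-finite cover of $Y$.
\end{lemma}
\begin{proof}
Let the open covers $\U_n$, $n\in\w$, witness that $Y$ is not Menger, and let
$\{d_n:n\in\w\}$ be dense in $Y$. Denote by $\C_n$ the family of all clopen sets
which contain $d_n$ and are covered by at most two members of $\U_n$. Then
$\C=\bigcup_{n\in\w}\C_n$ is a base. Indeed, an open neighbourhood $V$ of a point
$y$ contains some $d_n$, and the union of sufficiently small clopen
neighbourhoods of $y$ and $d_n$ is a member of $\C_n$ included in $V$.

A point-finite subfamily of $\C$ has only finitely many members in each $\C_n$,
and these are covered by finitely many members of $\U_n$. By the choice of the
$\U_n$'s, such a subfamily does not cover $Y$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The topology of $\IS$ is generated by the intervals $[a,b)$, while $\IR$ and
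$\IR^2$ always carry the Euclidean topology. The closure of $J\subset\IR^2$ is
denoted by $\overline J$. We first give a sufficient condition for tameness,
and then choose the base.

\begin{lemma}\label{tame}
Let $X\subset\IS$ and $J\subset\{\la x,r\ra\in X\times\IR:x<r\}$ be such that
$\C=\{X\cap[x,r):\la x,r\ra\in J\}$ is a base of $X$. Suppose that $F\subset\IR$
is compact, $\varepsilon>0$, and $\la p,p+t\ra\in\overline J$ for all $p\in F$
and $t\in(0,\varepsilon)$. Then $X\cap F$ is $\C$-tame.
\end{lemma}
\begin{proof}
Let $W$ be a finite union of members of $\C$. Write $W=X\cap W^*$, where $W^*$ is
a finite union of intervals of the form $[x,r)$. Then $W^*$ is clopen in $\IS$,
and hence $H=F\setminus W^*$ is closed in $\IS$.

We claim that for every $q\in H$ there are a real number $b(q)>q$ and a
countable family $\V_q\subset\C$, locally finite in $X$, such that
\begin{equation}\label{block}
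X\cap F\cap[q,b(q))\ \subset\ \bigcup\V_q\ \subset\ [q,b(q))\setminus W^*.
\end{equation}
Fix $\delta\in(0,\varepsilon)$ with $[q,q+\delta)\cap W^*=\emptyset$. There are
three cases.

\smallskip
\emph{Case 1: $q\in X$.} Choose $C=X\cap[x,r)\in\C$ with
$q\in C\subset[q,q+\delta)$, and put $b(q)=\min\{r,q+\delta\}$. Then
$C=X\cap[q,b(q))$, so $\V_q=\{C\}$ works.

\smallskip
\emph{Case 2: $q\notin X$ and $F\cap(q,b)=\emptyset$ for some $b>q$.} Put
$b(q)=b$ and $\V_q=\emptyset$.

\smallskip
\emph{Case 3: $q\notin X$ and $F$ accumulates to $q$ from the right.} Choose a
sequence $q+\delta=p_0>p_1>p_2>\cdots$ converging to $q$, with $p_n\in F$ for
$n\geq1$. For $n\geq 1$ the point $\la p_{n+3},p_n\ra$ belongs to $\overline J$
and to the open rectangle $(q,p_{n+2})\times(p_{n+1},p_{n-1})$. Therefore this
rectangle contains some $\la x_n,r_n\ra\in J$, and we have
$$[p_{n+2},p_{n+1}]\subset[x_n,r_n)\subset(q,p_{n-1}).$$
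It follows that $\bigcup_{n\geq1}[x_n,r_n)$ is an interval of the form
$(q,b(q))$ with $b(q)\leq q+\delta$. Moreover, every real number other than $q$
has a Euclidean neighbourhood which meets $[x_n,r_n)$ for only finitely many
$n$. Since $q\notin X$, the family $\V_q=\{X\cap[x_n,r_n):n\geq1\}$ is locally
finite in $X$ and satisfies (\ref{block}). This proves the claim.

\smallskip
Now we cover $H$ from left to right in the usual way. Every nonempty bounded
closed subset of $\IS$ has a least element. So we may define recursively
$$q_\alpha=\min\Big(H\setminus\bigcup_{\beta<\alpha}I_\beta\Big),\qquad
I_\alpha=[q_\alpha,b(q_\alpha)),$$
for as long as $H$ is not covered. If $\beta<\alpha$, then
$q_\alpha\geq q_\beta$ and $q_\alpha\notin I_\beta$, so
$q_\alpha\geq b(q_\beta)$. Thus the intervals $I_\alpha$ are pairwise disjoint,
and the recursion stops at a countable ordinal $\gamma$ with
$H\subset\bigcup_{\alpha<\gamma}I_\alpha$.

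The family $\{I_\alpha:\alpha<\gamma\}$ is discrete in $\IS$. This needs to be
checked only at a point $x$ outside its union. Such an $x$ is not in $H$, so
some interval $[x,x')$ misses $H$ and hence contains no $q_\alpha$. If
$q_\alpha<x$, then $b(q_\alpha)\leq x$ because $x\notin I_\alpha$. Consequently
$[x,x')$ misses every $I_\alpha$.

By (\ref{block}), the countable family $\V=\bigcup_{\alpha<\gamma}\V_{q_\alpha}$
is locally finite in $X$, it covers $X\cap H=(X\cap F)\setminus W$, and its
members are disjoint from $W$.
\end{proof}

For an open set $O\subset\IR^2$ we put
$$D(O)=\{x\in\IR:\forall\varepsilon>0\ \exists r\in(x,x+\varepsilon)\
(\la x,r\ra\in O)\}.$$
The right endpoints of our basic intervals come from the following
Bernstein-type diagonalization.

\begin{lemma}\label{guess}
For every $X\subset\IR$ there are sets $R_x\subset\IQ\cap(x,\infty)$, $x\in X$,
such that $\inf R_x=x$ and the following holds: if $O\subset\IR^2$ is open and
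$|X\cap D(O)|=\cc$, then $\{x\}\times R_x\subset O$ for some $x\in X$.
\end{lemma}
\begin{proof}
List the open sets $O$ with $|X\cap D(O)|=\cc$ as $\la O_\xi:\xi<\lambda\ra$,
where $\lambda\leq\cc$. Choose recursively pairwise distinct points
$x_\xi\in X\cap D(O_\xi)$, and put
$$R_{x_\xi}=\{r\in\IQ:r>x_\xi\text{ and }\la x_\xi,r\ra\in O_\xi\}.$$
As $O_\xi$ is open and $x_\xi\in D(O_\xi)$, the infimum of this set is $x_\xi$.
For the remaining points $x\in X$ put $R_x=\IQ\cap(x,\infty)$.
\end{proof}

Together, these lemmas yield a statement more general than Theorem~\ref{main}.

\begin{proposition}\label{general}
Let $X\subset\IS$. Suppose that for every $G_\delta$-subset $G$ of $\IR$, the
subspace $X\cap G$ of $\IS$ either has size $\cc$ or is Menger. Then $X$ is
base-base paracompact.
\end{proposition}
\begin{proof}
Take the sets $R_x$ from Lemma~\ref{guess} and consider the base
$$\B=\{X\cap[x,r):x\in X,\ r\in R_x\}$$
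of $X$. Its members are clopen in $X$. Given a base $\C\subset\B$, put
$$J=\{\la x,r\ra:x\in X,\ r\in R_x,\ X\cap[x,r)\in\C\},\qquad
O=\IR^2\setminus\overline J.$$

Each $x\in X$ belongs to a member $X\cap[x',r)$ of $\C$ which is included in
$[x,\infty)$, where $\la x',r\ra\in J$. Both $x$ and $x'$ are the least element
of this set, so $x=x'$. Thus $\{x\}\times R_x$ meets $J$, and hence is not
included in $O$, for every $x\in X$. By the choice of the sets $R_x$, the set
$M=X\cap D(O)$ has size less than $\cc$.

For $k\in\w$ the set
$$F_k=\{p\in[-k,k]:\la p,p+t\ra\in\overline J\text{ for all }t\in(0,2^{-k})\}$$
is compact in $\IR$, and $\IR\setminus D(O)=\bigcup_{k\in\w}F_k$. Hence $D(O)$ is
a $G_\delta$-subset of $\IR$, and $M$ is Menger by our assumption. Each
$X\cap F_k$ is $\C$-tame by Lemma~\ref{tame}. Since
$X=M\cup\bigcup_{k\in\w}(X\cap F_k)$, Lemma~\ref{sum} provides a locally finite
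cover of $X$ by members of $\C$.
\end{proof}

\noindent To deduce Theorem~\ref{main}, let $G$ be a $G_\delta$-subset of $\IR$.
If $X$ is analytic, then so is $X\cap G$, and therefore $X\cap G$ is countable or
has size $\cc$. The same alternative holds if $X$ is a Bernstein set, because an
uncountable $G$ includes $\cc$ pairwise disjoint Cantor sets and $X$ meets each
of them. Countable spaces are Menger, so Proposition~\ref{general} applies in
both cases. \hfill$\Box$
\medskip

Since $\IS$ is hereditarily Lindel\"of, Propositions~\ref{known}$(ii)$
and~\ref{general} also give

\begin{corollary}\label{all}
If $\dd=\cc$, then every subspace of the Sorgenfrey line is base-base
paracompact.
\end{corollary}

In particular, ZFC (if consistent) cannot produce a counterexample to Porter's
question inside $\IS$. We have not been able to remove the assumption $\dd=\cc$
from Corollary~\ref{all}.
\medskip

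\noindent\textbf{Remark.} \ For the space $\IP\subset\IS$ of irrationals, the
sets $R_x$ cannot be chosen in a Borel way. More precisely, suppose that
$R_x\subset\IQ\cap(x,\infty)$ and $\inf R_x=x$ for all $x\in\IP$, and that each
set $T_r=\{x\in\IP:r\in R_x\}$ has the Baire property in $\IR$. We show that
$\B=\{\IP\cap[x,r):x\in\IP,\ r\in R_x\}$ then includes a base with no
point-finite subcover.

Choose dense open sets $G_k\subset\IR$ such that $G=\bigcap_{k\in\w}G_k$ is
included in $\IP$ and each $T_r\cap G$ is open in $G$ in the Euclidean topology.
We define nondegenerate compact intervals $I_s$, $s\in\w^{<\w}$, starting with
$I_\emptyset=[0,1]$. Given $I_s$, pick $x\in G$ in its interior and
$r_s\in R_x\cap I_s$. Pick an open interval $L_s\subset I_s\cap G_{|s|}$ around
$x$ with $\sup L_s<r_s$ and $L_s\cap G\subset T_{r_s}$. Let $I_{s^\frown n}$,
$n\in\w$, be pairwise disjoint compact subintervals of $L_s$ of length less than
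$2^{-|s|}$ which lie to the right of a rational number $q_s$ and converge to it.

The set $Z=\bigcap_{k\in\w}\bigcup_{|s|=k}I_s$ is closed in $\IP$ and included in
$G$. Hence
$$\B_s=\{\IP\cap[x,r_s):x\in Z\cap I_s\}$$
is a subfamily of $\B$ consisting of subsets of $I_s$. The families $\B_s$,
together with the members of $\B$ disjoint from $Z$, form a base of $\IP$. Let
$\V$ be a point-finite subfamily of this base. All members of $\B_s$ include
$\IP\cap(\sup L_s,r_s)$, so $\V\cap\B_s$ is finite. Therefore some
$I_{s^\frown n(s)}$ lies to the left of all members of $\V\cap\B_s$. Define
$a\in\w^\w$ by $a(k)=n(a\uhr k)$. Then the unique point of
$\bigcap_{k\in\w}I_{a\uhr k}$ belongs to $Z$ and is not covered by $\V$.
\hfill$\Box$

\section{Proof of Theorem~\ref{product}}

The point of the next lemma is that uncountably many coordinates allow us to
prescribe the traces of sufficiently many members of a given base on a suitable
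graph. For $Y\subset P$, $\varphi:Y\to2^\kappa$, and $B\subset P\times2^\kappa$
we write
$$B_\varphi=\{y\in Y:\la y,\varphi(y)\ra\in B\}.$$

\begin{lemma}\label{graph}
Let $Y$ be a nonempty closed subspace of a separable metrizable space $P$, and
let $\C$ be a base of $Y$ consisting of sets clopen in $Y$. If $\kappa$ is
uncountable and $\B$ is a base of $P\times2^\kappa$, then there is a continuous
map $\varphi:Y\to2^\kappa$ such that
$$\B'=\{B\in\B:B_\varphi\in\C\cup\{\emptyset\}\}$$
is a base of $P\times2^\kappa$.
\end{lemma}
\begin{proof}
Fix a compatible metric on $P$ and a countable base $\mathcal N$ of $Y$. For
$n\in\w$ and a finite $F\subset\kappa$, call a subset of $P\times2^\kappa$
\emph{$\la n,F\ra$-small} if its projection to $P$ has diameter less than
$2^{-n}$ and its projection to $2^F$ has at most one point. We shall arrange
that for every such pair $\la n,F\ra$,
\begin{equation}\label{task}
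Y=\bigcup\{B_\varphi:B\in\B\text{ is $\la n,F\ra$-small and }B_\varphi\in\C\}.
\end{equation}
This suffices. Indeed, (\ref{task}) implies that $\B'$ includes a local base at
every point of the graph of $\varphi$. The graph is closed in
$P\times2^\kappa$, so the members of $\B$ disjoint from it provide local bases
at all other points.

List the pairs $\la n,F\ra$ in order type $\kappa$. We treat them one at a time,
defining at each step countably many of the continuous coordinate functions
$\varphi_\beta:Y\to2$. Consider the step devoted to $\la n,F\ra$, and let $S$ be
the set of those $\beta$ for which $\varphi_\beta$ is already defined. Then
$|S|<\kappa$, so $\kappa\setminus S$ is uncountable.

For $y\in Y$ and $\alpha\in\kappa\setminus S$ define $z_{y,\alpha}\in2^\kappa$ by
$$z_{y,\alpha}(\beta)=
\begin{cases}
\varphi_\beta(y)&\text{if }\beta\in S,\\
1&\text{if }\beta=\alpha,\\
0&\text{otherwise.}
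\end{cases}$$
Choose an $\la n,F\ra$-small set $B_{y,\alpha}\in\B$ such that
$$\la y,z_{y,\alpha}\ra\in B_{y,\alpha}\subset P\times\{z\in 2^\kappa:z(\alpha)=1\}.$$
Next, choose a finite set $H_{y,\alpha}\subset\kappa$ containing $\alpha$ and a
set $N_{y,\alpha}\in\mathcal N$ containing $y$, such that $\varphi_\beta$ is
constant on $N_{y,\alpha}$ for each $\beta\in H_{y,\alpha}\cap S$ and
\begin{equation}\label{box}
N_{y,\alpha}\times\{z\in2^\kappa:z\uhr H_{y,\alpha}=z_{y,\alpha}\uhr H_{y,\alpha}\}
\subset B_{y,\alpha}.
\end{equation}
Since $\mathcal N$ is countable, the $\Delta$-system lemma gives for each
$y\in Y$ an uncountable $I_y\subset\kappa\setminus S$, a set $N_y\in\mathcal N$,
and a finite $K_y\subset\kappa$ such that $N_{y,\alpha}=N_y$ and
$H_{y,\alpha}\cap H_{y,\alpha'}=K_y$ for all distinct $\alpha,\alpha'\in I_y$.
Pick $C_y\in\C$ with $y\in C_y\subset N_y$. As $Y$ is Lindel\"of, there are
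points $y_i$, $i\in\w$, with $Y=\bigcup_{i\in\w}C_{y_i}$.

We now select ordinals $\alpha_i\in I_{y_i}$ by recursion on $i$, writing $H_i$
for $H_{y_i,\alpha_i}$, so that
$$\alpha_i\notin\bigcup_{j\in\w}K_{y_j}\cup\bigcup_{j<i}H_j
\qquad\text{and}\qquad H_i\cap\{\alpha_j:j<i\}=\emptyset.$$
The first condition excludes countably many candidates. The second one excludes
at most $i$ of them: for $j<i$ we have $\alpha_j\notin K_{y_i}$, so $\alpha_j$
belongs to $H_{y_i,\alpha}$ for at most one $\alpha\in I_{y_i}$. Thus the
selection is possible, and $\alpha_i\in H_j$ holds exactly when $i=j$.

Let $\varphi_{\alpha_i}$ be the characteristic function of $C_{y_i}$, and let
$\varphi_\beta$ be identically $0$ for all other
$\beta\in\bigcup_{i\in\w}H_i\setminus S$. This finishes the step. Coordinate
functions which are still undefined after all $\kappa$ steps are also set to be
identically $0$.

To verify (\ref{task}) for the pair treated above, put $B=B_{y_i,\alpha_i}$. It
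is enough to see that $B_\varphi=C_{y_i}$. If $y\in B_\varphi$, then
$\varphi_{\alpha_i}(y)=1$, that is, $y\in C_{y_i}$. Conversely, let
$y\in C_{y_i}\subset N_{y_i,\alpha_i}$. Then $\varphi(y)$ and $z_{y_i,\alpha_i}$
agree on $H_i\cap S$, because the corresponding coordinate functions are
constant on $N_{y_i,\alpha_i}$. Both take the value $1$ at $\alpha_i$. Both
vanish on the rest of $H_i$, since $H_i$ contains no $\alpha_j$ with $j\neq i$.
Hence $y\in B_\varphi$ by (\ref{box}).
\end{proof}

\noindent Let us derive Theorem~\ref{product}. If $X$ is Menger, then
$X\times2^\kappa$ is totally paracompact by items $(i)$ and $(iv)$ of
Proposition~\ref{known}, and hence it is base-base paracompact.

Suppose that $X$ is not Menger. Regard $X$ as a subspace of $[0,1]^\w$ and fix a
continuous surjection $f:2^\w\to[0,1]^\w$. The set
$Y=\{\la f(t),t\ra:t\in f^{-1}[X]\}$ is closed in $P=X\times2^\w$ and
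zero-dimensional. It projects onto $X$, so it is not Menger. Let $\C$ be the
base of $Y$ given by Lemma~\ref{bad}. For an arbitrary base $\B$ of
$P\times2^\kappa$, take $\varphi$ and the base $\B'\subset\B$ from
Lemma~\ref{graph}. If $\V\subset\B'$ were a point-finite cover of
$P\times2^\kappa$, then $\{B_\varphi:B\in\V\}\setminus\{\emptyset\}$ would be a
point-finite cover of $Y$ by members of $\C$, which is impossible. Therefore
$P\times2^\kappa$, which is homeomorphic to $X\times2^\kappa$, is not base-base
paracompact. \hfill$\Box$
\medskip

The space $\mathbb Z^\w$ is not Menger. Metrizable spaces are $D$-spaces, and so
are their perfect preimages \cite{BorWeh91}. Thus we obtain

\begin{corollary}\label{group}
The \v{C}ech-complete Lindel\"of group $\mathbb Z^\w\times2^{\w_1}$ is a
$D$-space which is not base-base paracompact. In particular, base-base
paracompactness is not preserved by products with compact spaces.
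\end{corollary}

The weight $\w_1$ of this example is the least possible for a regular space,
because regular spaces of countable weight are metrizable.

\end{document}
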